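\documentclass[aps,reprint,onecolumn,pre,nofootinbib,eqsecnum]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\gs}{\dot\gamma^{*}}
\newcommand{\sh}{\widehat{\bm\sigma}}
\newcommand{\sx}{\widehat\sigma_x}
\newcommand{\sy}{\widehat\sigma_y}
\newcommand{\bc}{\bm c}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\PP}{\mathcal P}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Enskog rheology of a sheared inertial suspension without moment closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Enskog equation for inelastic hard spheres with viscous drag and thermal noise is studied under steady simple shear. Takada et al.\ [Phys.\ Rev.\ E {\bf 102}, 022907 (2020)] obtained its rheology at arbitrary shear rate within Grad's approximation. Here that approximation is removed. We prove that a steady state exists for every density, shear rate, and restitution coefficient. An entropy inequality with explicit constants bounds its temperature from below, and a single scaling law fixes the temperature up to a factor that depends only on the density. For nearly elastic grains, under either weak drag or strong shear, we prove that the steady state is unique and obtain its temperature, viscosity, and first kinetic normal stress difference with controlled errors. For weak drag this holds uniformly in the shear rate, so the shear thickening is continuous. For elastic grains at volume fraction $0.1$, the exact high-shear viscosity exceeds Grad's value by $2.9\%$.
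\end{abstract}
\maketitle

\section{Introduction}

The viscosity of a suspension can grow with the shear rate either smoothly or through a jump. These behaviors are called continuous shear thickening (CST) and discontinuous shear thickening (DST)~\cite{Brown}. In inertial suspensions~\cite{Koch}, thickening comes from the heating of the grains and is accessible to kinetic theory. Tsao and Koch~\cite{Tsao} found that a dilute suspension jumps from a cold (quenched) state to a hot (ignited) one. Sangani et al.~\cite{Sangani} found that the jump disappears as the density increases.

Hayakawa et al.~\cite{Hayakawa} included thermal noise in the Enskog description and applied Grad's method to first order in the shear rate. Takada et al.~\cite{Takada} evaluated the collision integrals to all orders and found close agreement with simulations for volume fractions $\varphi\le0.4$. That approach has since been extended to soft particles~\cite{Hara}, and its series have been summed in hypergeometric form for dry grains~\cite{Iizuka}. A parallel theory uses an anisotropic Gaussian distribution~\cite{Alam}. All these works assume a form for the velocity distribution. They therefore cannot tell whether the Enskog equation itself has a steady solution, whether it is unique, or how far its stress lies from the approximate one.

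Results free of any closure are known for dilute gases. They concern Maxwell models~\cite{Gomez,James,Carrillo} and elastic hard potentials that heat up without bound~\cite{Duan}. To our knowledge, none includes the collisional transfer of momentum, which distinguishes a dense suspension from a dilute one.

This paper analyzes the equation of Ref.~\cite{Takada} with no assumption on the form of the distribution. The key observation is that collisional transfer forces a minimum entropy production, whatever the distribution is. This yields an explicit bound on the temperature (Result~\ref{R1}). It leads further to existence and a two-sided scaling law for all parameters (Result~\ref{R2}), and to uniqueness and the exact flow curve in the nearly elastic regime (Result~\ref{R3}).

Several ingredients are borrowed. The entropy balance is a steady, sheared form of R\'esibois's $H$ theorem~\cite{Resibois}. The moment bounds are of Povzner type~\cite{Bobylev}. Deducing uniqueness from the energy balance near the elastic limit follows Mischler and Mouhot~\cite{MM}. The leading terms of the flow curve are those that the formal Chapman--Enskog method suggests~\cite{CC,Sangani,Haro}. What is new about them is the proof that they describe every steady state, with uniform errors.

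Section~\ref{sec:eq} presents the kinetic equation and its balance relations. Section~\ref{sec:rheo} derives the rheology in three parts: an expansion with a controlled remainder, the scaling law, and the unique flow curve. Section~\ref{sec:grad} compares the results with Grad's approximation, and Sec.~\ref{sec:disc} discusses their scope. Three Appendices contain the proofs of regularity, of the remainder estimates, and of existence.

\section{Enskog kinetic equation and exact balance relations}\label{sec:eq}

\subsection{Scaled kinetic equation}

Consider smooth spheres of mass $m$, diameter $\sigma$, number density $n$, and restitution coefficient $0<e\le1$ in the flow $u_x=\dot\gamma y$, with $\dot\gamma\ge0$. The fluid has drag coefficient $\zeta>0$ and temperature $T_{\rm ex}>0$. The steady distribution of the peculiar velocity $\bm V$ obeys~\cite{Takada}
\begin{equation}\label{phys}
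-\dot\gamma V_y\frac{\partial f}{\partial V_x}
=\zeta\frac{\partial}{\partial\bm V}\cdot\Big(\bm V+\frac{T_{\rm ex}}m\frac{\partial}{\partial\bm V}\Big)f+J_{\rm E}[\bm V|f,f],
\end{equation}
where $J_{\rm E}$ is the Enskog operator, written out in scaled form below. The control parameters are $e$ and
\begin{equation}
\gs=\frac{\dot\gamma}\zeta,\qquad \xi=\frac{\sqrt{T_{\rm ex}/m}}{\sigma\zeta},\qquad \chi=n\sigma^3g_0=\frac6\pi\varphi g_0>0 .
\end{equation}
Here $g_0$ is the contact value of the radial distribution function, and $\xi$ is the $\xi_{\rm ex}$ of Ref.~\cite{Takada}. The observables are the kinetic temperature $\theta=T/T_{\rm ex}$, the viscosity $\eta^*=-P_{xy}/(nT_{\rm ex}\gs)$, and $N_1^k=(P^k_{xx}-P^k_{yy})/nT$.

We set $\bc=\bm V/v$ with $v=\sqrt{T/m}$, normalize $f$ to one, and divide Eq.~\eqref{phys} by the frequency $\chi v/\sigma$. The equation then depends on $p=(k,\beta,\omega,\omega_0,\delta)$, where
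\begin{equation}\label{par}
\beta=\frac{\gs}{\xi\sqrt\theta},\quad k=\frac\beta\chi,\quad \omega=\frac1{\chi\xi\sqrt\theta},\quad \omega_0=\frac\omega\theta,\quad \delta=1-e .
\end{equation}
It reads
\begin{equation}\label{main}
A_pf+Q_p(f,f)=0,\qquad A_pf=kc_y\partial_xf+\omega\nabla\cdot(\bc f)+\omega_0\nabla^2f .
\end{equation}
The symmetric bilinear operator $Q_p$ acts on test functions $\psi$ as
\begin{equation}\label{weak}
\int\!\psi\,Q_p(f,h)=\frac12\int\! d\sh\!\iint\! f(\bc_1)h(\bc_2)\,u_+\big[\psi(\bc_1')+\psi(\bc_2')-\psi(\bc_1)-\psi(\bc_2)\big].
\end{equation}
Here $u_\pm=\max(\pm u,0)$, $\alpha=(1+e)/2$, and
\begin{equation}
X=\sh\cdot(\bc_1-\bc_2),\quad b=\beta\sx\sy,\quad u=X-b,\quad \bc_1'=\bc_1-\alpha u\sh,\quad \bc_2'=\bc_2+\alpha u\sh .
\end{equation}
The shift $b$ represents collisional transfer. Note that $\int d\sh\,b=\int d\sh\,u=0$. The collision map $\mathcal T:(\bc_1,\bc_2)\mapsto(\bc_1',\bc_2')$ sends $u$ to $-eu$ and has Jacobian of modulus $e$. With $F=f(\bc_1)f(\bc_2)$, it follows that
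\begin{equation}\label{strong}
Q_p(f,f)(\bc_1)=\int d\sh\int d\bc_2\,u_-\big[e^{-2}F\circ\mathcal T^{-1}-F\big].
\end{equation}

A \emph{steady state} is a probability measure with finite moments of all orders that solves the equation weakly. Appendix~\ref{app:reg} shows that it is a positive Schwartz function. Brackets denote averages over $f$ or $F$, and $m_q=\av{|\bc|^q}$. Testing Eq.~\eqref{main} with $\bc$ gives $\av{\bc}=0$, and our choice of $v$ gives $m_2=3$.

We call such a normalized solution a \emph{profile}. In general statements about profiles, $k$ and $\beta$ are independent and may have either sign. We put
\begin{equation}
\lambda=|k|+|\beta|,\qquad \mu=\lambda^2+\omega+\omega_0+\delta .
\end{equation}
The letter $C$ denotes positive constants. The notation $Y\lesssim Z$ means $Y\le CZ$, and $Y\asymp Z$ means that both $Y\lesssim Z$ and $Z\lesssim Y$.

\subsection{Moment equations}

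A collision changes $(|\bc_1|^2+|\bc_2|^2)/2$ by
\begin{equation}\label{dE}
\alpha^2u^2-\alpha uX=-\tfrac14(1-e^2)u^2-\alpha ub .
\end{equation}
The energy balance is therefore
\begin{equation}\label{energy}
W+3\omega_0=3\omega+\Gamma,\qquad W=-k\Pi-\beta\Sigma,\qquad \Gamma=\tfrac18(1-e^2)\Theta,
\end{equation}
where
\begin{equation}\label{funcs}
\Pi=\av{c_xc_y},\qquad \Sigma=\frac\alpha2\int d\sh\,\sx\sy\av{u_+^2},\qquad \Theta=\int d\sh\,\av{u_+^3}.
\end{equation}
The kinetic and collisional shear stresses are $nT\Pi$ and $nT\chi\Sigma$, so that $\eta^*\dot\gamma^{*2}=\theta W/\omega$.

For higher moments, fix an even $q\ge4$ and define
\begin{equation}
S_q=\int d\sh\,u_+\big(|\bc_1'|^q+|\bc_2'|^q-|\bc_1|^q-|\bc_2|^q\big).
\end{equation}
This function is locally Lipschitz and homogeneous of degree $q+1$ in $(\bc_1,\bc_2,\beta)$. At $\bc_2=0$ and $\beta=0$, the energy does not increase, and for almost every collision both outgoing velocities are nonzero. Hence $S_q\le-2d_q|\bc_1|^{q+1}$ there, with $d_q>0$ uniformly in $\alpha\in[1/2,1]$. The Lipschitz property then gives
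\begin{equation}\label{povz}
S_q\le-2d_q|\bc_1|^{q+1}+C(|\bc_2|+|\beta|)(|\bc_1|+|\bc_2|+|\beta|)^q .
\end{equation}
We label the faster particle as $1$ and average. For any probability measure $f$ with finite moments, this yields
\begin{equation}\label{mom}
\int|\bc|^q\,[A_pf+Q_p(f,f)]\le-d_qm_{q+1}+C\big[(m_1+\lambda)(m_q+\lambda^q)+\omega_0m_{q-2}\big].
\end{equation}
Since $m_q\le m_{q+1}^{q/(q+1)}$, every moment of a profile is bounded when $\lambda$ and $\omega_0$ are bounded. The case $q=4$ and H\"older's inequality give
\begin{equation}\label{m3}
m_3^3\le m_2^2m_5\lesssim1+\lambda^5+\omega_0 .
\end{equation}

\subsection{Entropy balance}

Let us test Eq.~\eqref{main} with $\ln f$, as justified in Appendix~\ref{app:reg}. The Cauchy--Schwarz inequality gives $\int|\nabla f|^2/f\ge9/m_2=3$, so $\int A_pf\,\ln f\le3(\omega-\omega_0)$. Set $F'=F\circ\mathcal T$ and $s=\av{|u|}$. Because $\av u=-b$, we have
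\begin{equation}\label{flux}
\iint u_+F=\frac{s-b}2,\qquad \iint u_+e^2F'=\av{u_-}=\frac{s+b}2 .
\end{equation}
Moreover, $s^2\le\av{u^2}=2\av{(\sh\cdot\bc)^2}+b^2$, and the angular mean of the right side is $2+\beta^2/15$. Consequently
\begin{equation}\label{D}
\mathcal D\equiv\int d\sh\iint u_+F\ln\frac F{e^2F'}\le6(\omega-\omega_0)+4\pi|\ln e|\sqrt{2+\beta^2/15}.
\end{equation}

Equation~\eqref{flux} says that the incoming and outgoing fluxes along $\sh$ differ by $b$, whatever $f$ is. We apply Jensen's inequality at fixed $\sh$, followed by the elementary bound $Y\ln(Y/Z)\ge Y-Z+3(Y-Z)^2/(2Y+4Z)$. The result is
\begin{equation}
\mathcal D\ge\int d\sh\,\frac{b^2}{s+b/3}.
\end{equation}
The weight $\sx^2\sy^2$ has integral $4\pi/15$. Under this weight, the means of $b$, $b^2$, and $\sh\sh$ are $0$, $\beta^2/7$, and ${\rm diag}(3,3,1)/7$. The mean of $s+b/3$ is thus at most $\sqrt{(18+\beta^2)/7}$. A second use of Jensen's inequality gives
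\begin{equation}\label{ent}
\frac{2\pi\sqrt7}{15}\frac{\beta^2}{\sqrt{18+\beta^2}}+3\omega_0\le3\omega+2\pi|\ln e|\sqrt{2+\beta^2/15}.
\end{equation}
Dividing by $3\omega$, we obtain the first result.

\begin{result}\label{R1}
For all values of the parameters, every steady state satisfies
\begin{equation}\label{bound}
\frac{2\pi\sqrt7}{45}\,\frac{\chi\dot\gamma^{*2}}{\sqrt{18\xi^2\theta+\dot\gamma^{*2}}}
\le1-\frac1\theta+\frac{2\pi}3\chi|\ln e|\sqrt{2\xi^2\theta+\frac{\dot\gamma^{*2}}{15}} .
\end{equation}
\end{result}

For elastic grains this implies $18\xi^2\theta\ge(28\pi^2/2025)\chi^2\dot\gamma^{*4}-\dot\gamma^{*2}$. Thus, at any nonzero density, a quenched branch cannot persist to high shear rates.

Equation~\eqref{ent} also shows that, for $\delta$ below an absolute constant,
\begin{equation}\label{small}
\min(|\beta|,\beta^2)+\omega_0\le C_1(\omega+\delta),
\end{equation}
where $C_1$ is an absolute constant.

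\section{Rheology without moment closure}\label{sec:rheo}

\subsection{Expansion with a controlled remainder}

We use the norms $\|h\|_{\ell,q}=\sum_{|j|\le\ell}\int(1+|\bc|^q)|\partial^jh|$ and $\|h\|_q=\|h\|_{0,q}$. Let $M=(2\pi)^{-3/2}\exp(-|\bc|^2/2)$, and let $L=2Q_0(M,\cdot)$ be the linearized Boltzmann operator. Let $\PP$ be the projection onto the span of $M$, $\bc M$, and $|\bc|^2M$ that preserves mass, momentum, and energy.

We need the following published result, which is Theorem 4.2 of Ref.~\cite{GMM} applied to functions independent of position. In each norm $\|\cdot\|_{\ell,q}$ with $q>2$, the null space of $L$ is the range of $\PP$, and $L$ has a bounded inverse on the kernel of $\PP$. In particular, $L^{-1}$ preserves the Schwartz class.

Consider the formal series $M+f_1+f_2+\cdots$, where $f_j$ is a homogeneous polynomial of degree $j$ in $p$ and $\PP f_j=0$. Insert it into Eq.~\eqref{main} and apply $1-\PP$. At degree $j$, this expresses $Lf_j$ through lower terms, so the series is uniquely determined and has Schwartz coefficients. Let $f^N$ be its truncation at degree $N$.

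\begin{lemma}\label{L1}
Fix $N\ge1$, $\ell$, and $q$. Let $f$ and $\tilde f$ be any profiles with sufficiently small parameters $p$ and $\tilde p$. Then $r=f-f^N(p)$ and $\tilde r=\tilde f-f^N(\tilde p)$ satisfy
\begin{equation}\label{rem}
\|r\|_{\ell,q}\le C|p|^{N+1},\qquad \|r-\tilde r\|_q\le C(|p|+|\tilde p|)^N|p-\tilde p| .
\end{equation}
The smallness threshold and $C$ depend only on $N$, $\ell$, and $q$.
\end{lemma}

The proof is in Appendix~\ref{app:rem}. The profiles are not assumed in advance to be close to $M$. The kernels in Eq.~\eqref{funcs} are locally Lipschitz in $p$ and grow polynomially. Hence each of $\Pi$, $\Sigma$, $\Theta$, and $N_1^k$ equals its value on $f^N(p)$, which is smooth in $p$, plus a remainder that obeys the two bounds~\eqref{rem}.

Let us compute $f_1$. For $e=1$ and $f=M$, Eq.~\eqref{dE} turns the bracket in Eq.~\eqref{strong} into $F[\exp(ub)-1]$. The term linear in $\beta$ is therefore
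\begin{equation}
-M(\bc_1)\int d\bc_2\,M(\bc_2)\int d\sh\,bX_-^2=-\frac{4\pi}{15}\beta\,c_{1x}c_{1y}M(\bc_1).
\end{equation}
The shear term is $-kc_xc_yM$. The terms in $\omega$ and $\omega_0$ are removed by $1-\PP$, and the term in $\delta$ is isotropic. Thus
\begin{equation}\label{f1}
f_1=-k'M\Phi+\delta\times(\text{an isotropic function}),\qquad k'=k+\frac{4\pi}{15}\beta ,
\end{equation}
where $\Phi=B(|\bc|)c_xc_y$ solves $L(M\Phi)=-c_xc_yM$.

Two classical constants enter below:
\begin{equation}
H=\int Mc_xc_y\Phi=\frac{5a}{16\sqrt\pi},\qquad \varpi=\frac2{H^2}\int M\Phi^2 .
\end{equation}
Here $a\simeq1.016034$ is the ratio of the exact dilute viscosity to its first Sonine approximation~\cite{Pekeris}, and $\varpi\simeq2.028$ is the Burnett coefficient $\varpi_2$~\cite{CC}.

Exchange symmetry gives $\av{X_+^2}=\av{(\sh\cdot\bc)^2}$. For $f=M$, we have $\av{X_+}=1/\sqrt\pi$ and $\av{X_+^3}=4/\sqrt\pi$. Therefore $\Theta=16\sqrt\pi$ at $p=0$, and the parts of $\Pi$ and $\Sigma$ linear in $p$ are
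\begin{equation}
\Pi_1=-Hk',\qquad \Sigma_1=\frac{4\pi}{15}\Pi_1-\frac{4\sqrt\pi}{15}\beta .
\end{equation}

To obtain errors that are uniform down to zero shear rate, we use the reflection $c_x\to-c_x$. It maps a profile to another profile, with $(k,\beta)$ reversed. The functionals $\Pi$ and $\Sigma$ are odd under this reflection, while $\Theta$ and $N_1^k$ are even. Apply the second bound in Eq.~\eqref{rem}, with $N=2$, to a profile and its mirror image. The remainders of $\Pi$ and $\Sigma$ are then $O(|p|^2\lambda)=O(\mu\lambda)$. Their smooth parts are odd in $(k,\beta)$, so $\Pi-\Pi_1$ and $\Sigma-\Sigma_1$ are both $O(\mu\lambda)$. Similarly, evenness and the case $N=1$ give $\Theta=16\sqrt\pi+O(\mu)$. For $k,\beta\ge0$ and small $p$, we conclude that
\begin{subequations}\label{WG}
\begin{align}
W&=W_0[1+O(\mu)],& W_0&=Hk'^2+\frac{4\sqrt\pi}{15}\beta^2\asymp\lambda^2,\\
\Gamma&=\Gamma_0[1+O(\mu)],& \Gamma_0&=2\sqrt\pi(1-e^2).
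\end{align}
\end{subequations}

The normal stress difference comes from $f_2^-$, the part of $f_2$ that is odd under $c_x\leftrightarrow c_y$. Both $Q_p$ and $f_1$ are invariant under this exchange. Hence only the rotational part of the shear term contributes:
\begin{equation}
Lf_2^-=-\frac k2(c_y\partial_x-c_x\partial_y)f_1=-\frac{kk'}2MB\,(c_x^2-c_y^2).
\end{equation}
The isotropy and self-adjointness of $L$ give $\int(c_x^2-c_y^2)f_2^-=2kk'\int M\Phi^2$. The series for $N_1^k$ is even in $(k,\beta)$ and vanishes at $k=\beta=0$, so its cubic terms are $O(\mu^2)$. Lemma~\ref{L1} with $N=3$ then yields
\begin{equation}\label{N1}
N_1^k=\varpi H^2kk'+O(\mu^2).
\end{equation}

\subsection{Scaling law for arbitrary shear rate and inelasticity}

\begin{result}\label{R2}
A steady state exists for all $\chi>0$, $\xi>0$, $\gs\ge0$, and $0<e\le1$. If $\chi\ge\chi_0>0$, every steady state satisfies
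\begin{equation}\label{law}
\theta\asymp\min\left\{1+\frac{\chi\dot\gamma^{*3}}{\xi^2}+\frac{\chi^2\dot\gamma^{*4}}{\xi^2},\ \
\frac1{[(1-e)\chi\xi]^{2/3}}+\frac{\dot\gamma^{*2}}{(1-e)\xi^2}\right\},
\end{equation}
where the second entry is infinite for $e=1$. If in addition $\theta\ge2$, then
\begin{equation}\label{etalaw}
\eta^*\asymp\chi\Big(\frac{\sqrt\theta}\xi+\frac{\gs}{\xi^2}\Big).
\end{equation}
All implied constants depend only on $\chi_0$.
\end{result}

We prove the bounds here. Appendix~\ref{app:ex} deduces existence from them. Since $\chi\ge\chi_0$, we have $\lambda\asymp\beta$. The main step is to show that
\begin{equation}\label{two}
\omega+\delta\asymp\omega_0+\beta^2+\beta^3 .
\end{equation}

\emph{Upper bound on $\omega+\delta$.} From $m_2=3$ we get $|W|\lesssim\lambda+\lambda^3$. On the half of the sphere where $\sx\sy\le0$, we have $u\ge X$, and so $\Theta\gtrsim\av{|\bc_1-\bc_2|^3}\gtrsim1$. Hence $\Gamma\gtrsim\delta$, and Eq.~\eqref{energy} gives
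\begin{equation}\label{rough}
\omega+\delta\lesssim\omega_0+\lambda+\lambda^3 .
\end{equation}
If $\lambda+\omega_0$ exceeds a small fixed constant, then $\lambda\lesssim\lambda^2+\omega_0$ and the bound follows. Otherwise, Eq.~\eqref{rough} shows that all of $p$ is small. Then Eq.~\eqref{WG} gives $W\lesssim\lambda^2$, and the bound follows from Eq.~\eqref{energy}.

\emph{Lower bound on $\omega+\delta$.} If $\omega+\delta$ is below a small fixed constant, Eq.~\eqref{small} gives the claim. Otherwise it suffices to prove $\beta^3+\omega_0\lesssim1+\omega$. Young's inequality gives
\[
\alpha^2u_+^3-\alpha u_+^2X\ge\tfrac18u_+^3-C|X|^3 ,
\]
and Jensen's inequality gives $\av{u_+^3}\ge(-b)_+^3$. Writing the energy balance with the left side of Eq.~\eqref{dE} and using Eq.~\eqref{m3}, we find
\begin{equation}
\beta^3+\omega_0\lesssim\omega+\lambda+m_3\lesssim\omega+1+\beta^{5/3}+\omega_0^{1/3}.
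\end{equation}
The last two terms can be absorbed on the left, which proves Eq.~\eqref{two}.

Multiplying Eq.~\eqref{two} by $\theta/\omega$ gives
\begin{equation}
\theta+\delta\chi\xi\theta^{3/2}\asymp1+\frac{\chi\dot\gamma^{*2}}\xi\sqrt\theta+\frac{\chi\dot\gamma^{*3}}{\xi^2}.
\end{equation}
The logarithmic derivative of the ratio of the two sides with respect to $\theta$ is at least $1/2$. Hence $\theta$ is fixed up to a constant factor. Balancing each term on the left against the right side gives the two entries of Eq.~\eqref{law}. In the second entry, a term $\dot\gamma^{*2}/(\delta^{2/3}\xi^2)$ is dominated by the one shown.

Finally, if $\theta\ge2$, then $\omega_0\le\omega/2$, so Eqs.~\eqref{energy} and \eqref{two} give $W\gtrsim\omega+\delta\gtrsim\beta^2+\beta^3$. The reverse bound follows from $|W|\lesssim\lambda+\lambda^3$ unless $\lambda$ is small. In that case $\omega+\delta\lesssim W\lesssim\lambda$, so $p$ is small and Eq.~\eqref{WG} applies. This proves Eq.~\eqref{etalaw}.

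Equation~\eqref{law} contains the quenched ($\dot\gamma^{*3}$), ignited ($\dot\gamma^{*4}$), and Bagnold ($\dot\gamma^{*2}$) scalings found with approximate theories~\cite{Tsao,Sangani,Hayakawa}. It also shows that the temperature ratio across any DST is bounded by a constant that depends only on $\chi_0$.

\subsection{Uniqueness and the exact flow curve}

We introduce a small parameter built only from control parameters,
\begin{equation}\label{eps}
\varepsilon=\Big(1+\frac1\chi\Big)^2\left[1-e+\min\Big\{\frac1{\chi\xi},\frac1{\chi^2\dot\gamma^{*2}}\Big\}\right],
\end{equation}
and the scaled Enskog viscosity
\begin{equation}\label{calH}
\mathcal H=\frac{5a}{16\sqrt\pi\,\chi}\Big(1+\frac{4\pi\chi}{15}\Big)^2+\frac{4\sqrt\pi}{15}\chi .
\end{equation}
Let $\theta_0$ be the unique positive root of
\begin{equation}\label{cubic}
3+\frac{\mathcal H\dot\gamma^{*2}}\xi\sqrt{\theta_0}=3\theta_0+2\sqrt\pi(1-e^2)\chi\xi\,\theta_0^{3/2}.
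\end{equation}

\begin{result}\label{R3}
There is an absolute constant $\varepsilon_*>0$ with the following property. On the set $\varepsilon\le\varepsilon_*$, the steady state is unique, and its temperature and stress depend continuously on $\gs$. Moreover, with absolute constants in the errors,
\begin{subequations}\label{curve}
\begin{align}
\theta&=\theta_0\,[1+O(\varepsilon)],\\
\eta^*&=\frac{\mathcal H\sqrt{\theta_0}}\xi\,[1+O(\varepsilon)]\qquad(\gs>0),\\
N_1^k&=\varpi\Big(1+\frac{4\pi\chi}{15}\Big)\frac{H^2\dot\gamma^{*2}}{\chi^2\xi^2\theta_0}+O(\varepsilon^2).
\end{align}
\end{subequations}
For every $N$, the profile equals $f^N(p)+O(\varepsilon^{(N+1)/2})$ in each norm $\|\cdot\|_{\ell,q}$ as $\varepsilon\to0$.
\end{result}

\emph{Every steady state has $\mu\lesssim\varepsilon$.} Suppose first that $\omega\ge\delta$. Then Eq.~\eqref{small} gives $1/\theta\le2C_1$, and hence $\omega\lesssim1/(\chi\xi)$. It also gives $\min(\beta,\beta^2)\le2C_1\omega$. Since $\beta=\chi\gs\omega$, the condition $\chi\gs>2C_1$ forces $\beta<1$ and $\omega\le2C_1/(\chi\gs)^2$.

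Thus, whether or not $\omega\ge\delta$, the sum $\omega+\delta$ is at most a constant times the square bracket in Eq.~\eqref{eps}. By Eq.~\eqref{small}, so is $\beta^2+\omega_0$. Since $\lambda=(1+1/\chi)\beta$, we obtain $\mu\lesssim\varepsilon$.

\emph{Flow curve.} Lemma~\ref{L1} now applies to every steady state and gives the last assertion of Result~\ref{R3}. By Eqs.~\eqref{energy} and \eqref{WG}, the ratio of the two sides of Eq.~\eqref{cubic}, evaluated at $\theta$, is $1+O(\varepsilon)$. The logarithmic derivative of this ratio is at least $1/2$ in modulus, so $\theta=\theta_0[1+O(\varepsilon)]$. The other two formulas follow from Eqs.~\eqref{WG} and \eqref{N1}.

\emph{Uniqueness.} Take two steady states with the same control parameters and thermal velocities $v$ and $\tilde v=v\exp(t)$, where $t\ge0$. The preceding step gives $t=O(\varepsilon)$. Their parameters are $p=p(0)$ and $\tilde p=p(t)$, where
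\[
p(\tau)=\big(k\exp(-\tau),\ \beta\exp(-\tau),\ \omega\exp(-\tau),\ \omega_0\exp(-3\tau),\ \delta\big).
\]
In particular, $|p-\tilde p|\lesssim|p|\,t$.

Write the energy balance as $E_0(p)+E_1=0$, with
\begin{align*}
E_0&=W_0+3\omega_0-3\omega-\Gamma_0,\\
E_1&=-k(\Pi-\Pi_1)-\beta(\Sigma-\Sigma_1)-\tfrac18(1-e^2)(\Theta-16\sqrt\pi).
\end{align*}
By Lemma~\ref{L1} with $N=1$, the quantities $\Pi-\Pi_1$ and $\Sigma-\Sigma_1$ are $O(|p|^2)$, and they differ between the two states by $O(|p|^2t)$. Likewise, $\Theta-16\sqrt\pi$ is $O(|p|)$ and differs by $O(|p|t)$. Since $|p|\lesssim\mu^{1/2}$, we get
\begin{equation}
|\exp(t)\tilde E_1-E_1|\lesssim\mu^{3/2}t .
\end{equation}
On the other hand,
\begin{equation}
\frac d{d\tau}\big[\exp(\tau)E_0(p(\tau))\big]=-W_0\exp(-\tau)-6\omega_0\exp(-2\tau)-\Gamma_0\exp(\tau)\le-\mu/C .
\end{equation}
In the last step we used $\omega\lesssim W_0+\omega_0$, which follows from Eq.~\eqref{energy}. Subtracting the two balances gives $\mu t\lesssim\mu^{3/2}t$. Hence $t=0$ if $\varepsilon_*$ is small enough. Then $p=\tilde p$, and Eq.~\eqref{rem} gives $f=\tilde f$.

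\emph{Continuity.} Along a convergent sequence of shear rates, Result~\ref{R2} keeps $\theta$ away from zero and infinity, and Eq.~\eqref{mom} bounds all moments. Every subsequence therefore has a further subsequence that converges, with its moments, to a steady state. Uniqueness identifies the limit. This completes the proof.

Two consequences follow directly from Eq.~\eqref{eps}.
\begin{enumerate}
\item[(i)] If $1-e\le\varepsilon_*/8$ and $\chi\ge\max\{1,8/(\varepsilon_*\xi)\}$, Result~\ref{R3} holds for \emph{all} shear rates. The flow curve is single valued and continuous, and it follows the increasing curve~\eqref{curve} within a uniform relative error. For nearly elastic grains and any fixed $\xi$, this proves that the thickening is continuous at large $\chi$, as proposed in Ref.~\cite{Sangani}.
\item[(ii)] For elastic grains at any density, multiple steady states can occur only for $\gs\lesssim(1+\chi)/\chi^2$, whatever the temperature of the fluid.
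\end{enumerate}

\section{Comparison with Grad's approximation}\label{sec:grad}

For $e=1$, the leading terms in Tables I and II of Ref.~\cite{Takada} give the collisional moment and the collisional stress, in the notation of that paper, as
\begin{equation}
\Lambda^*_{xy}\simeq\frac{16\sqrt\pi}5\chi\xi\sqrt\theta\,\Pi^*_{xy}+\frac{4\pi}{15}\chi\theta\gs,\qquad
\Pi^{c*}_{xy}\simeq\frac{4\pi}{15}\chi\Pi^*_{xy}-\frac{4\sqrt\pi}{15}\frac{\chi\sqrt\theta}\xi\gs .
\end{equation}
With these terms, Grad's moment equations reproduce the leading terms of Eqs.~\eqref{curve}, except that $a=1$ and $\varpi=2$. An anisotropic Gaussian has the same linearization about $M$ as Grad's distribution and gives the same values. Result~\ref{R3} thus explains why both closures are accurate in this regime. It also identifies an error that no resummation in the shear rate can remove.

For example, let $e=1$ and $\gs\to\infty$ at fixed $\chi$ and $\xi$. Then $\varepsilon=O(\dot\gamma^{*-2})$, and Result~\ref{R3} gives
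\begin{equation}\label{high}
\theta=\frac{\mathcal H^2\dot\gamma^{*4}}{9\xi^2}\big[1+O(\dot\gamma^{*-2})\big],\qquad
\eta^*=\frac{\mathcal H^2\dot\gamma^{*2}}{3\xi^2}\big[1+O(\dot\gamma^{*-2})\big].
\end{equation}
Both coefficients exceed Grad's values by the factor $[\mathcal H(a)/\mathcal H(1)]^2$. With $g_0=(1-\varphi/2)/(1-\varphi)^3$, this factor is $1.029$ at $\varphi=0.1$ and $1.011$ at $\varphi=0.4$. It tends to $a^2\simeq1.032$ as $\varphi\to0$.

\section{Discussion and conclusion}\label{sec:disc}

We have studied the steady rheology of the Enskog equation for inertial suspensions without closing its moment hierarchy. Existence, the entropy bound~\eqref{bound}, and the scaling law~\eqref{law} hold for all parameters, including those simulated in Ref.~\cite{Takada}. When $\varepsilon$ is small, the steady state is unique and has an asymptotic expansion to every order. Its flow curve is then given by the root of a cubic equation for $\sqrt{\theta_0}$.

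The constants in Result~\ref{R1} are explicit. Those in Results~\ref{R2} and \ref{R3} come from compactness arguments and have not been computed. In particular, we do not claim that the case $e=0.9$, $\xi=1$ of Ref.~\cite{Takada} satisfies $\varepsilon\le\varepsilon_*$, and we do not locate the density at which DST ends. Outside the range of Result~\ref{R3}, Grad's theory remains the practical way to obtain numbers.

All statements concern homogeneous steady solutions of the Enskog equation. They do not address dynamical stability, or the velocity correlations that this equation neglects, and their physical use is limited to densities at which it applies. An explicit version of the estimates in Appendix~\ref{app:rem} would give a numerical value for $\varepsilon_*$. Uniqueness at strong inelasticity is not settled here.

\appendix

\section{Regularity of steady states}\label{app:reg}

For bounded $\beta$, Eq.~\eqref{weak} gives
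\begin{equation}\label{Qb}
\|Q_p(f,h)\|_q\le C\|f\|_{q+1}\|h\|_{q+1}.
\end{equation}
Since $Q_p$ commutes with translations in velocity, its derivatives obey Leibniz's rule.

After the substitution $\bc_2\to\bc_2-b\sh$, the kernel in Eq.~\eqref{strong} is independent of $p$. The parameters then occur only in the factor $e^{-2}$ and in the arguments of the distributions. Hence, for small $p$, the operator $Q_p$ on Schwartz functions is smooth in $p$, and
\begin{equation}\label{Qp}
\|(Q_p-Q_{\tilde p})(f,h)\|_q\le C|p-\tilde p|\,\|f\|_{1,q+2}\|h\|_{1,q+2}.
\end{equation}

The semigroup $\exp(tA_p)$ is a linear change of variables followed by convolution with a Gaussian. Since $\omega_0>0$, it gains one derivative in each weighted norm, at a cost $Ct^{-1/2}\exp(Ct)$. For large $\Lambda$, a steady state satisfies
\[
f=\int_0^\infty dt\,\exp[t(A_p-\Lambda)]\,[\Lambda f+Q_p(f,f)].
\]
Equation~\eqref{Qb} and induction on $\ell$ show that every $\|f\|_{\ell,q}$ is finite. Thus $f$ is a Schwartz function.

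Write $Q_p(f,f)=Q_p^+(f,f)-\nu f$, where $\nu(\bc_1)=\int d\sh\int f(\bc_2)u_+$ and $Q_p^+(f,h)$ is the distribution of $\bc_1'$ under the measure $f(\bc_1)h(\bc_2)u_+\,d\sh$. Then $(A_p-\nu)f\le0$, so $f>0$ by the strong maximum principle.

The rate $\nu$ grows linearly at infinity. Outside a large ball we therefore have $\nu>3\omega$, and $\exp(-K|\bc|^2)$ is a subsolution there for large $K$. Comparison gives $|\ln f|\le C(1+|\bc|^2)$. Thus $\ln f$ is an admissible test function. Integration by parts with a cutoff shows that $\int|\nabla f|^2/f=-\int\ln f\,\nabla^2f<\infty$.

\section{Proof of the remainder estimates}\label{app:rem}

We use the following standard fact~\cite{Davydov}.

(P) Let $\Psi_j\to\Psi$ locally in $C^1$ be maps from a manifold to $\mathbb R^3$, and let $\varrho_j\to\varrho$ in $L^1$. Suppose that $D\Psi$ has rank three almost everywhere on $\{\varrho\ne0\}$. Then the image of $\varrho$ under $\Psi$ has a density, and the images of $\varrho_j$ under $\Psi_j$ converge to it in total variation.

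To see this, use approximation and a partition of unity to reduce to a continuous $\varrho$ supported where $\Psi$ can be completed to a coordinate system. The same completion works for $\Psi_j$ with large $j$, and the change-of-variables formula gives the convergence.

\subsection{Convergence to the Maxwellian}

We show that profiles $f_{(j)}$ with $p_j\to0$ converge to $M$ in every norm $\|\cdot\|_q$. Their moments are bounded by Eq.~\eqref{mom}, so convergence in $L^1$ is enough. We pass to a weakly convergent subsequence and drop the index $j$.

Use the inequality $Y\ln(Y/Z)\ge Y-Z+(\sqrt Y-\sqrt Z)^2$ in Eq.~\eqref{D}. The term $Y-Z$ integrates to zero by Eq.~\eqref{flux}. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{db}
\int d\sh\iint u_+|F-e^2F'|\le C\sqrt{\mathcal D}\to0 .
\end{equation}
By Eq.~\eqref{strong}, the left side bounds $\int|Q_p(f,f)|$.

We also have $\nu(\bc_1)\ge\pi\int f(\bc_2)|\bc_1-\bc_2|-C|\beta|$. Since $m_2=3$ and $m_4$ is bounded, H\"older's inequality gives $\nu\gtrsim1+|\bc_1|$. The rates $\nu$ converge locally uniformly along the subsequence. Setting $g=Q_p^+(f,f)/\nu$, we get $\|f-g\|_1\to0$, and therefore
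\begin{equation}\label{iter}
\nu f-Q_p^+(g,f)\to0\quad\text{in }L^1 .
\end{equation}

We now use the smoothing effect of two successive collisions, an idea due to Abrahamsson~\cite{Abr}. Let particle $1$ collide with particle $2$ along $\sh$ and then with particle $3$ along $\sh'$. Denote its final velocity by $\bc_1''$ and the second normal velocity by $u'$. Then $Q_p^+(g,f)$ is the average, over $f(\bc_1)f(\bc_2)f(\bc_3)$, of the image of the density $u_+u'_+/\nu(\bc_1')$ under $(\sh,\sh')\mapsto\bc_1''$.

At $p=0$ and $\bc_1\ne\bc_2$, the point $\bc_1'$ covers the sphere with diameter $[\bc_1,\bc_2]$. Call its center $\bm G$ and its radius $R$. The point $\bc_1''$ covers the sphere with diameter $[\bc_1',\bc_3]$. The image thus contains the nonempty open set
\[
\{\bm x:\ |(\bm x-\bm G)\cdot(\bm x-\bc_3)|<R|\bm x-\bc_3|\}.
\]
By Sard's theorem the map has rank three somewhere, and by analyticity it has rank three almost everywhere. If $\bc_1=\bc_2$, the limiting density vanishes. In both cases, (P) shows that the image measures converge in total variation whenever the three velocities converge.

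By Skorokhod's representation theorem, we may realize the three velocities as almost surely convergent random variables. The moment bounds give uniform integrability. Hence $Q_p^+(g,f)$ converges in $L^1$, and by Eq.~\eqref{iter} so does $f$.

By Eq.~\eqref{db}, the limit density satisfies $F=F'$ almost everywhere for elastic collisions with $\beta=0$. It is therefore a Maxwellian~\cite{CIP}, and the normalization identifies it as $M$.

\subsection{A uniform linear estimate}

Let $q\ge4$ be even. We claim that, if $|p|$ and $\|G-M\|_{q+1}$ are small and $\omega_0\ge0$, then every Schwartz function $h$ satisfies
\begin{equation}\label{lin}
\|h\|_{q+1}\le C\big\|(1-\PP)[A_ph+2Q_p(G,h)]\big\|_q+C\|\PP h\|_q .
\end{equation}
Collisions conserve mass and momentum, and their energy change is given by Eq.~\eqref{dE}. Hence
\begin{equation}\label{Psmall}
\big\|\PP[A_ph+2Q_p(G,h)]\big\|_q\le C|p|\,\|h\|_{q+1}.
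\end{equation}
By this bound and Eq.~\eqref{Qb}, it suffices to prove the claim with $G=M$ and without the factor $1-\PP$.

Write $2Q_p(M,h)=K_ph-\nu_ph$, where $\nu_p\asymp1+|\bc|$ is the collision rate for $M$. Here $K_ph=\int h(\bc_1)K_p(\bc_1,\cdot)\,d\bc_1$, and the kernel is the measure
\begin{equation}
K_p(\bc_1,\cdot)=\int d\sh\int d\bc_2\,M(\bc_2)u_+\big(\delta_{\bc_1'}+\delta_{\bc_2'}-\delta_{\bc_2}\big).
\end{equation}
Put $w=1+|\bc|^q$. By Eq.~\eqref{povz},
\begin{equation}\label{Kb}
\|K_p(\bc,\cdot)\|_q\le\nu_p(\bc)w(\bc)-2d_q|\bc|^{q+1}+Cw(\bc).
\end{equation}

At $p=0$, the maps from $(\sh,\bc_2)$ to $\bc_1'$ and to $\bc_2'$ have rank three almost everywhere. For $\bc_1'=\bc_1-u\sh$, this holds when $u\ne0$, because $u$ and $\sh$ are polar coordinates. For $\bc_2'$, varying $\bc_2$ spans the plane normal to $\sh$, and varying $\sh$ supplies the remaining direction unless $\sh\parallel\bc_1-\bc_2$. We apply (P), with the weight $w$ included in the density. It shows that $K_p(\bc,\cdot)$ is continuous in $\|\cdot\|_q$ at every point with $p=0$, and that $K_0(\bc,\cdot)$ has a density.

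Multiply $y=A_ph+K_ph-\nu_ph$ by $w\,{\rm sgn}\,h$ and integrate. Kato's inequality gives $\int w\,{\rm sgn}(h)A_ph\le C|p|\,\|h\|_q$. Let $\vartheta$ be a continuous, compactly supported cutoff with values in $[0,1]$, equal to one on a large ball. Applying Eq.~\eqref{Kb} to $(1-\vartheta)h$, we obtain, for small $p$,
\begin{equation}\label{kato}
\|h\|_{q+1}\le C\|y\|_q+C\|K_p(\vartheta h)\|_q .
\end{equation}

Suppose that the claim fails. Then there are $p_j\to0$ and $h_j$ such that $\|h_j\|_{q+1}=1$, $\|y_j\|_q\to0$, and $\PP h_j\to0$. A subsequence converges weakly to a signed measure $h$ with $\nu_0h=K_0h$ and $\PP h=0$. The first relation shows that $h$ has a density. The result of Ref.~\cite{GMM} then gives $h=0$.

On the support of $\vartheta$, the kernels $K_{p_j}(\bc,\cdot)$ converge uniformly to $K_0(\bc,\cdot)$. The latter is a continuous function of $\bc$ with values in a Banach space, so it is a uniform limit of continuous kernels of finite rank. Weak convergence of $h_j$ to zero therefore implies $\|K_{p_j}(\vartheta h_j)\|_q\to0$. This contradicts Eq.~\eqref{kato} and proves Eq.~\eqref{lin}.

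\subsection{Proof of Lemma~\ref{L1}}

It is enough to bound $r$ and $r-\tilde r$ in the norms with weight $q+1$, for even $q\ge4$. By construction, the residual
\[
R_N(p)=(1-\PP)[A_pf^N+Q_p(f^N,f^N)]
\]
is smooth in $p$, with Schwartz values, and vanishes to order $N+1$. The remainder satisfies $\PP r=0$ and
\begin{equation}\label{req}
(1-\PP)\big[A_pr+Q_p(2f^N+r,r)\big]=-R_N(p).
\end{equation}
By the first part of this Appendix, $G=f^N+r/2$ is close to $M$. Hence Eq.~\eqref{lin} gives $\|r\|_{q+1}\le C|p|^{N+1}$.

For derivatives, we use induction on $\ell$. Move the term containing $\PP$ to the right side of Eq.~\eqref{req}. It belongs to a fixed finite-dimensional space and is bounded by Eq.~\eqref{Psmall}. Now apply $\partial^j$ with $|j|=\ell$. The leading terms are $A_p\partial^jr+2Q_p(f,\partial^jr)$, and the other terms are controlled as follows.
\begin{itemize}
\item The commutator with $A_p$ is bounded by $C|p|\,\|r\|_{\ell,q+1}$.
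\item The remaining Leibniz terms are bounded by $C(1+\|r\|_{\ell-1,q+1})\|r\|_{\ell-1,q+1}$.
\item Integration by parts gives $\|\PP\partial^jr\|_q\le C\|r\|_{q+1}$.
\end{itemize}
Apply Eq.~\eqref{lin} with $G=f$, sum over $j$, and absorb the commutator. This proves the first bound in Eq.~\eqref{rem}.

Finally, subtract Eq.~\eqref{req} for the two profiles. With $h=r-\tilde r$ and $\tilde f^N=f^N(\tilde p)$, we find
\begin{align}
(1-\PP)\big[A_ph+Q_p(2f^N+r+\tilde r,h)\big]
={}&R_N(\tilde p)-R_N(p)-(1-\PP)\big[(A_p-A_{\tilde p})\tilde r\nonumber\\
&+2Q_p(f^N-\tilde f^N,\tilde r)+(Q_p-Q_{\tilde p})(2\tilde f^N+\tilde r,\tilde r)\big].
\end{align}
By Eqs.~\eqref{Qb} and \eqref{Qp}, the norm $\|\cdot\|_q$ of the right side is at most
\[
C\big[(|p|+|\tilde p|)^N+\|\tilde r\|_{2,q+2}\big]\,|p-\tilde p| .
\]
The first bound in Eq.~\eqref{rem} controls $\|\tilde r\|_{2,q+2}$, and Eq.~\eqref{lin} then gives the second bound.

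\section{Existence of a steady state}\label{app:ex}

We adapt the argument of Browder and Fan for zeros of vector fields that point into a convex set~\cite{Fan}. In this Appendix, velocities are scaled with $\sqrt{T_{\rm ex}/m}$. Thus $p$ is fixed, $\omega_0=\omega$, and $m_2=3\theta$ is unknown.

By Eq.~\eqref{law}, there is a number $U>4$ such that $m_2<U-1$ for every steady state with shear rate in $[0,\dot\gamma]$. Let $Z(f)=A_pf+Q_p(f,f)$, with $k$ and $\beta$ multiplied by $t(f)=\min(1,U-m_2)$.

Fix an even $q\ge6$. Let $\mathcal K$ be the set of probability measures that are even in $\bc$ and satisfy $m_2\le U$ and $m_q\le U_q$. We take $U_q$ so large that the right side of Eq.~\eqref{mom} is negative whenever $m_q=U_q$ and $m_2\le U$. The set $\mathcal K$ is convex and weakly compact. For $f\in\mathcal K$, the distribution $Z(f)$ is even, and $\int\psi Z(f)$ is continuous on $\mathcal K$ for each $\psi\in C_c^\infty$.

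We first show that, if $\psi$ is even and $f$ maximizes $\int\psi f$ on $\mathcal K$, then $\int\psi Z(f)\le0$. The point mass at the origin satisfies both moment constraints strictly. Hence there are Lagrange multipliers $l_2,l_q\ge0$, each zero unless its constraint is active, such that $f$ is supported on the set of global maxima of
\[
\Psi=\psi-l_2|\bc|^2-l_q|\bc|^q .
\]
At these points $\nabla\Psi=0$ and $\nabla^2\Psi\le0$, and no collision can increase $\Psi$. Therefore $\int\Psi Z(f)\le0$.

If either multiplier is positive, $f$ has compact support, so all its moments are finite. If $l_q>0$, the choice of $U_q$ gives $\int|\bc|^qZ(f)<0$. If $l_2>0$, then $t(f)=0$ and $\int|\bc|^2Z(f)\le-2\omega(U-3)<0$. Adding these inequalities gives $\int\psi Z(f)\le0$.

Suppose now that $Z$ has no zero in $\mathcal K$. Then the open sets $\{f:\int\psi Z(f)>0\}$, with $\psi$ even, cover $\mathcal K$. A finite subcover and a partition of unity give a continuous map $f\mapsto\psi_f$, into a finite-dimensional space, such that $\int\psi_fZ(f)>0$. The Kakutani--Fan--Glicksberg fixed-point theorem provides an $f\in\mathcal K$ that maximizes the integral of its own $\psi_f$. This contradicts what we have just shown.

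Thus $Z$ has a zero for every $q$. Equation~\eqref{mom} applies to this zero at each even order $4\le j\le q-2$, and it bounds $m_{j+1}$ independently of $q$. Letting $q\to\infty$ along a subsequence, we obtain a solution with all moments finite. It is a steady state for the shear rate $t(f)\dot\gamma$. The choice of $U$ forces $m_2<U-1$, so $t(f)=1$, and $f$ solves the original equation.

\end{document}
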